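\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bekr}{\binom{n-1}{k-1}}
\newcommand{\bnkk}{\binom{n-k-1}{k-1}}
\newcommand{\disj}{\mathrm{dp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title{Removal and supersaturation for Erd\H{o}s--Ko--Rado\\ at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

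\begin{document}
\maketitle

\begin{abstract}
Das and Tran proved that, for $n>2k\ell^2$, a family of $k$-subsets of $[n]$ with about the same size and number of disjoint pairs as a union of $\ell$ stars must be close to such a union.

Assuming only that $n\ge Ck$ for an absolute constant $C$, we prove such a removal lemma for every $\ell$ for which $\ell$ stars cover less than half of all $k$-sets, and in particular whenever $n>2k\ell$. The density $\frac12$ is best possible, the error parameters need not be small, and the bound is sharp up to the constant.

We then determine the minimum number of disjoint pairs in a family of any given size: for $n\ge Ck$, it is attained by an initial segment of the lexicographic or the colexicographic order. This extends a theorem of Ahlswede and Katona from graphs to hypergraphs, and proves a conjecture of Bollob\'as and Leader for all $n\ge Ck$.
\end{abstract}

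\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem says how large a uniform set family can be before it must contain two disjoint sets. For larger families one would like to know how few disjoint pairs there can be, and what the families with few disjoint pairs look like. In this paper we address both questions when the ground set is a constant factor larger than the sets. We first recall what is known.

\subsection{Intersecting families and supersaturation}

Write $\disj(\cF)$ for the number of disjoint pairs in $\cF\subset\binom{[n]}{k}$. A \emph{star} consists of all $k$-sets containing a given element. For $n\ge2k$, Erd\H{o}s, Ko and Rado~\cite{ekr} showed that no family with $\disj(\cF)=0$ is larger than a star.

Ahlswede~\cite{ahl} asked for the minimum of $\disj(\cF)$ over families of a given size. For $k=2$, Ahlswede and Katona~\cite{ak} had shown that an initial segment of the lexicographic or the colexicographic order is always optimal. For general $k$, Bollob\'as and Leader~\cite{bl} conjectured that the minimum is attained by a ball, that is, a family interpolating between consecutive families $\{F:|F\cap[r]|\ge t\}$ for some fixed $t$. The two orders correspond to $t=1$ and $t=k$.

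For families no larger than a union of $\ell$ stars, the lexicographic order was shown to be optimal by Das, Gan and Sudakov~\cite{dgs} when $n>108k^2\ell(k+\ell)$, and by Balogh, Das, Liu, Sharifzadeh and Tran~\cite{bdlst} when $n\ge Ck^2\ell^3$. The latter paper also shows that the conjecture is false if $n$ is unrestricted. Frankl, Kohayakawa and R\"odl~\cite{fkr} obtained asymptotic results, and Chau, Ellis, Friedgut and Lifshitz~\cite{cefl} studied the corresponding maximum degree problem for $n\ge10^4k\ell^5$. See~\cite{ks} for a recent account.

\subsection{Removal lemmas for disjoint pairs}

Friedgut and Regev~\cite{fr} showed that, when $k/n$ is bounded away from $0$ and $\frac12$, a family with few disjoint pairs is close to an intersecting one. For large families, Das and Tran~\cite{dt} obtained linear bounds by means of a theorem of Filmus~\cite{fil}.

\begin{theorem}[Das--Tran]\label{thm:dt}
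For some constant $C>1$ the following holds whenever $n>2k\ell^2$. Suppose that $|\cF|=(\ell-\alpha)\bekr$ and $\disj(\cF)\le\left(\binom\ell2+\beta\right)\bekr\bnkk$, and that $2\ell|\alpha|$ and $|\beta|$ are at most $\frac{n-2k}{(20C)^2n}$. Then some union $\cS$ of $\ell$ stars satisfies $|\cF\Delta\cS|\le C((2\ell-1)\alpha+2\beta)\frac n{n-2k}\bekr$.
\end{theorem}

This theorem is the main tool for set families in~\cite{bdlst}, and it is used in recent work on counting intersecting families~\cite{li,yang}. Its benchmarks ignore the overlaps between the stars, which exceed a whole star once $\ell\gg\sqrt{n/k}$. We therefore compare $\cF$ directly with $\cS_\ell=\{F:F\cap[\ell]\ne\emptyset\}$. A set outside $\cS_i$ is disjoint from $d_i=\binom{n-k}k-\binom{n-k-i}k$ members of $\cS_i$, and the coefficient $2\ell-1$ is replaced by
\[ \tau_\ell=(d_{\ell-1}+d_\ell)\Big/\bnkk\le2\ell-1. \]

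\begin{theorem}\label{thm:removal}
There is an absolute constant $C$ such that the following holds for all $k\ge2$, $n\ge Ck$ and $\ell\ge1$ with $\gamma:=\frac12-|\cS_\ell|/\binom nk>0$. If $\alpha,\beta\in\mathbb R$ and $\cF\subset\binom{[n]}k$ satisfy
\[ |\cF|=|\cS_\ell|-\alpha\bekr\quad\text{and}\quad\disj(\cF)\le\disj(\cS_\ell)+\beta\bekr\bnkk, \]
then some union $\cS$ of $\ell$ stars satisfies
\[ |\cF\Delta\cS|\le\frac C\gamma\max\left(|\alpha|,\ \tau_\ell\alpha+2\beta\right)\bekr. \]
\end{theorem}

The condition $\gamma>0$ holds whenever $n>2k\ell$, and for large $k$ and $\ell$ it amounts to $n>(1/\log2+o(1))k\ell$. For $\ell=1$ we have $\tau_1=1$ and $1/\gamma=2n/(n-2k)$, so the bound takes the same form as in Theorem~\ref{thm:dt}. The term $|\alpha|$ is redundant when $|\cF|\le\frac12\binom nk-\bekr$, since Theorem~\ref{thm:min} below then gives $\tau_\ell\alpha+2\beta\ge|\alpha|/3$.

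The bound is sharp up to the constant. When $\gamma$ is bounded away from zero, add part of another star to $\cS_\ell$. When $\gamma$ is small, the colexicographic family of size $|\cS_\ell|$ has $\alpha=0$ and $\beta=O(\gamma n/k)$, and it differs from every union of stars in $\Omega(\binom nk)$ sets. That family becomes optimal once $\gamma\le-k/n$, so the density $\frac12$ cannot be raised. Note, however, that we need $n\ge Ck$, so we do not recover Theorem~\ref{thm:dt} for $\ell=1$ and $2k<n<Ck$.

\subsection{The minimum number of disjoint pairs}

The lemmas behind Theorem~\ref{thm:removal} lead to an exact answer to Ahlswede's question for families of every size.

\begin{theorem}\label{thm:min}
There is an absolute constant $C$ such that, for all $k\ge2$, $n\ge Ck$ and $0\le m\le\binom nk$, the minimum of $\disj(\cF)$ over families $\cF\subset\binom{[n]}k$ of size $m$ is attained by the first $m$ sets in the lexicographic or the colexicographic order. The former is optimal if $m\le\frac12\binom nk-\bekr$, and the latter if $m\ge\frac12\binom nk+\bekr$.
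\end{theorem}

In particular, the Bollob\'as--Leader conjecture holds for $n\ge Ck$. The condition $n\ge Ck^2\ell^3$ of~\cite{bdlst} is replaced by $n\ge\max(Ck,2k\ell)$.

As in~\cite{dt}, we start from the spectrum of the Kneser graph. At positive density the characteristic function is no longer close to an affine function, so Filmus's theorem does not apply. Instead we determine how large the variance of the degrees of a hypergraph of given density can be.

\subsection{Notation and organisation}

Throughout, $p=k/n$ is small, $\rho=k/(n-k)$, logarithms are natural, and implied constants are absolute. We identify families with their characteristic functions. Expectations, norms and distances refer to the uniform measure, with distances taken in $L^1$, and $\mu(\cG)$ is the density of $\cG$. We write $h^+$ and $h^-$ for the positive and negative parts of $h$. A union of stars may be empty. When arguing with sequences, we pass to subsequences freely.

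We prove Theorem~\ref{thm:removal} in Section~\ref{sec:removal} and Theorem~\ref{thm:min} in Section~\ref{sec:min}. Both proofs use a proposition on degrees, which is established in Section~\ref{sec:degrees}. We end with some remarks.

\section{The removal lemma}\label{sec:removal}

For $f:\binom{[n]}k\to\mathbb R$ and $X\subset[n]$, let $f[X]$ be the mean of $f$ over the $k$-sets disjoint from $X$. Put $Tf(F)=f[F]$ and
\[ E(f)=\tfrac12\langle f,Tf\rangle,\qquad W(f)=p\sum_{i\in[n]}\big(\Exp[f\mid i\in F]-\Exp f\big)^2. \]
Thus $E(\cF)=\disj(\cF)/\binom nk\binom{n-k}k$ and $E(f)=E(1-f)+\Exp f-\frac12$.

By Lov\'asz~\cite{lov}, $f$ has an orthogonal decomposition $f_0+\dots+f_k$ with $Tf_i=(-1)^i\prod_{t<i}\frac{k-t}{n-k-t}\,f_i$. Here $f_0$ is constant and $f_0+f_1$ is the affine part of $f$, so $W(f)=\frac{n-k}{n-1}\|f_1\|_2^2$. Hence
\begin{align}
2E(f)&\ge(\Exp f)^2-(1+O(p))pW(f)-O(p^3)\|f\|_2^2,\label{eq:spec}\\
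2E(f)&=(\Exp f)^2-pW(f)+O(p^2)\quad\text{if }|f|\le1.\label{eq:spec2}
\end{align}
More generally, let $X$ be a uniformly random $r$-set with $r\le n-k$. The map $f\mapsto f[X]$ has squared singular values $\prod_{t<i}\frac{(r-t)(k-t)}{(n-r-t)(n-k-t)}$ on the same eigenspaces (see, for example,~\cite{cefl}). Therefore
\begin{equation}\label{eq:var}
\Var f[X]\le\min\left(\lambda\|f\|_2^2,\ \lambda\|f_1\|_2^2+\lambda^2\|f\|_2^2\right),\qquad\lambda=\frac{rk}{(n-r)(n-k)}.
\end{equation}

Next we describe the lexicographic families. Let $\mu_i=\mu(\cS_i)$ and $t_i=d_i/\binom{n-k}k$. The differences $D_i=t_i-t_{i-1}=\binom{n-k-i}{k-1}/\binom{n-k}k$ decrease with $i$, and we put $\theta_i=t_i-D_i/2$. A set with $N$ elements in $[j]$ has $T\cS_j=t_{j-N}$. So the lexicographic family of density $\mu$ has $E=\Lambda(\mu)$, where $\Lambda$ is the convex function with $\Lambda(0)=0$ and slope $t_i$ on $[\mu_i,\mu_{i+1}]$. On this interval, set
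\[ \sigma(\mu)=\tfrac12(\mu-\mu_i)(\mu_{i+1}-\mu),\qquad\Lambda^*=\Lambda-\sigma. \]
Suppose $\mu_j\le\frac23$ and let $a=j/(n-j)$. Writing the ratios of binomial coefficients as products gives
\begin{equation}\label{eq:ratios}
\begin{gathered}
1-O(p)\le(1-\mu_j)(1+a)^k\le1,\qquad t_j-\mu_j=pka(1-\mu_j)+O(p^2),\\
\mu_{j+1}-\mu_j=p(1+a)(1-\mu_j)=(1+O(p))D_j.
\end{gathered}
\end{equation}
Define
\[ V(\mu)=k\left((1-\mu)^{2-1/k}-(1-\mu)^2\right). \]
By~\eqref{eq:ratios}, on $[0,\frac23]$ the derivative of $\Lambda^*$ is $\mu-\frac p2V'(\mu)+O(p^2)$, and $V''=O(1)$. Integrating, we find that in this range
\begin{align}
2\Lambda^*(\mu)&=\mu^2-pV(\mu)+O(p^2),\quad\text{and likewise for }\Lambda,\label{eq:lam}\\
\Lambda^*(\mu_j+x)&=\Lambda(\mu_j)+\theta_jx+\tfrac12x^2+O(p^2|x|+px^2).\label{eq:taylor}
\end{align}
Since $-V'(\frac12)=(k-\frac12)(2^{1/k}-1)-\frac12\ge0.12$, we also have
\begin{equation}\label{eq:flip}
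\Lambda^*(1-\mu)+\mu-\tfrac12\ge\Lambda^*(\mu)+0.11p\left(\tfrac12-\mu\right)\quad\text{when }\tfrac12-\mu\ge0\text{ is small.}
\end{equation}

Our first lemma bounds $W$ for functions of small norm. Estimates of this type are familiar from~\cite{cefl,kllm}, but we need the leading constant.

\begin{lemma}\label{lem:level}
Let $h:\binom{[n]}k\to[-1,1]$, $\delta=\|h\|_1$ and $w:\binom{[n]}k\to[1,5]$. If $\Exp[h^\pm/w\mid i\in F]\le\vartheta_\pm\le2$ for all $i$, then
\[ W(h)\le\vartheta_+\Exp[h^+w]+\vartheta_-\Exp[h^-w]+O(\delta^{11/10}). \]
\end{lemma}

\begin{proof}
Let $a_i=\Exp[h\mid i\in F]$, $b_i=a_i-\Exp h$ and $I=\{i:|b_i|>\delta^{1/5}\}$. As $W(h)\le\delta$, we have $p|I|\le\delta^{3/5}$.

Put $G(F)=\sum_{i\in F\setminus I}b_i-p\sum_{i\notin I}b_i$. Convex moments do not decrease when we sample with replacement instead of without~\cite[Theorem~4]{hoe}, so $\Exp G^4\le4\delta^{2/5}\delta+3\delta^2$. H\"older's inequality gives
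\[ p\sum_{i\notin I}b_i^2=\Exp[hG]\le\delta^{3/4}\|G\|_4=O(\delta^{11/10}). \]
For $i\in I$, Cauchy--Schwarz applied to $h^+$ and $h^-$ gives $a_i^2\le\Exp[(\vartheta_+h^++\vartheta_-h^-)w\mid i\in F]$, and $b_i^2\le a_i^2+3\delta$. Hence
\[ p\sum_{i\in I}b_i^2\le\Exp\big[(\vartheta_+h^++\vartheta_-h^-)w\,|F\cap I|\big]+3\delta^{8/5}. \]
Since $\Exp\binom{|F\cap I|}2\le\delta^{6/5}$, we may replace $|F\cap I|$ by $1$ at a cost of $O(\delta^{6/5})$.
\end{proof}

This yields a linear bound near any union of stars.

\begin{lemma}\label{lem:local}
There is $\eps_0>0$ with the following property. Let $p\le\eps_0$, and let $f:\binom{[n]}k\to[0,1]$ have mean $\mu\le\frac12+\eps_0$. Suppose a closest union of stars to $f$ has $j$ centres and lies at distance $\delta\le\eps_0$. Then $D_j\ge0.45p$ and
\[ E(f)\ge\Lambda^*(\mu)+\tfrac1{10}D_j\delta. \]
\end{lemma}

\begin{proof}
Here $o(1)$ tends to zero with $\eps_0$. Say the union is $\cS_j$, so $\mu_j\le\frac12+o(1)$. Put $D=D_j$, $h=f-\cS_j$, $N=|F\cap[j]|$ and $w=\min(|2N-1|,5)$. The function $T\cS_j-\theta_j$ has the sign of $h$ and absolute value at least $Dw/2$. Hence
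\begin{equation}\label{eq:expand}
E(f)-\Lambda(\mu_j)-\theta_j\Exp h=\langle h,T\cS_j-\theta_j\rangle+E(h)\ge\tfrac12D\,\Exp[|h|w]+E(h).
\end{equation}

Fix $i$, and let $P_r$ be the probability, given $i\in F$, that $F\setminus\{i\}$ has $r$ elements in $[j]$. By~\eqref{eq:ratios}, $pP_0=(1+o(1))D$ and $P_0\ge\frac12-o(1)$, so $D\ge0.45p$. Moreover,
\begin{equation}\label{eq:log2}
P_1/P_0\le(1+o(1))(k-1)\frac j{n-j}\le(k-1)(2^{1/k}-1)+o(1)\le\log2+o(1).
\end{equation}
Neither adding nor deleting the centre $i$ brings the union closer to $f$. So $|h|$ has mean at most $\frac12$ on the sets counted by $P_0$. It follows that $\Exp[h^+/w\mid i\in F]\le P_0/2$, while $\Exp[h^-/w\mid i\in F]$ is at most
\[ \tfrac12P_0+\tfrac13P_1+\tfrac15(1-P_0-P_1)\ \text{ if }i\in[j],\qquad P_1+\tfrac13(1-P_0-P_1)\ \text{ if }i\notin[j]. \]
Both are at most $(\frac13+\frac23\log2+o(1))P_0<0.796P_0$. Lemma~\ref{lem:level} now gives $pW(h)\le(0.796+o(1))D\,\Exp[|h|w]$. By~\eqref{eq:spec}, the right-hand side of~\eqref{eq:expand} is at least $\frac12(\Exp h)^2+(0.102-o(1))D\delta$. We finish by applying~\eqref{eq:taylor} with $x=\Exp h$.
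\end{proof}

The global ingredient is the following.

\begin{proposition}\label{prop:degrees}
Consider a sequence of families $\cF\subset\binom{[n]}k$ with $k\ge2$ and $p\to0$, of densities $\mu\le\frac12$, such that $W(\cF)\ge V(\mu)-o(1)$. Along a subsequence, either $\cF$ is at distance $o(1)$ from a union of stars, or $\mu\to\frac12$ and the complement of $\cF$ is at distance $o(1)$ from a union of stars.
\end{proposition}

In the second case, Lemma~\ref{lem:local} for the complement and~\eqref{eq:flip} give
\begin{equation}\label{eq:second}
E(\cF)\ge\Lambda^*(\mu)+0.11p\left(\tfrac12-\mu\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Let $\mu=\mu(\cF)$, $x=\mu-\mu_\ell$ and $\Delta=p\max(|\alpha|,\tau_\ell\alpha+2\beta)$. We must find a union of $\ell$ stars within distance $C\Delta/\gamma$ of $\cF$. Suppose we have counterexamples with $C\to\infty$. Then $p\to0$ and $|x|\le\Delta=o(\gamma)$, so $\frac12-\mu=(1+o(1))\gamma$.

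As $\theta_\ell=\rho\tau_\ell/2$, the hypotheses and the convexity of $\Lambda$ give
\[ E(\cF)\le\Lambda(\mu_\ell)+\theta_\ell x+p\Delta\le\Lambda(\mu)+p\Delta\le\Lambda^*(\mu)+2p\Delta, \]
where we used $\sigma(\mu)\le p|x|$. By~\eqref{eq:spec2} and~\eqref{eq:lam}, Proposition~\ref{prop:degrees} applies, and its second case is excluded by~\eqref{eq:second}. So Lemma~\ref{lem:local} applies to $\cF$, and gives a union of $j$ stars at distance $\delta\le45\Delta$. Adding or deleting centres yields a union of $\ell$ stars at distance at most $\delta+|\mu_j-\mu_\ell|\le2\delta+|x|\le91\Delta$, a contradiction.
\end{proof}

\section{The minimum number of disjoint pairs}\label{sec:min}

Lemma~\ref{lem:local} falls short of the exact bound by $\sigma(\mu)$. Closing this gap takes some care, since a partial star can be exchanged for any intersecting family at no cost. Recall that a family is \emph{shifted} if it is closed under replacing an element of a set by a smaller element not in that set. The usual shifts do not increase $\disj$, so some optimal family of each size is shifted.

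\begin{lemma}\label{lem:exact}
Consider a sequence of shifted families $\cF$ with $p\to0$ and densities $\mu\le\frac12+o(1)$, each at distance $o(1)$ from a union of stars. Then eventually $E(\cF)\ge\Lambda(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $E(\cF)<\Lambda(\mu)$ throughout. As $\cF$ is shifted, some $\cS_j$ is a closest union of stars. Put $D=D_j$ and $h=\cF-\cS_j$. We treat two cases together:
\begin{itemize}
\item[(i)] if $\mu\ge\mu_j$, let $\cP=\cF\setminus\cS_j$, $\cQ=\cS_j\setminus\cF$, $v=j+1$ and $\theta=t_j$;
\item[(ii)] if $\mu<\mu_j$, let $\cP=\cS_j\setminus\cF$, $\cQ=\cF\setminus\cS_j$, $v=j$ and $\theta=t_{j-1}$.
\end{itemize}

\medskip\noindent\emph{Step 1: $\cQ$ is small.}
Write $\mu(\cP)=xD$, $\mu(\cQ)=yD$ and $u=x-y\ge0$. Lemma~\ref{lem:local} gives $(x+y)D^2/10<\sigma(\mu)$, that is,
\[ (x+y)/5\le\{u\}(1-\{u\})+o(1), \]
where $\{u\}$ is the fractional part. Thus $u\le\frac54+o(1)$. As the right-hand side is at most $\frac3{16}+o(1)$ for $u\in[1,\frac54]$, in fact $u\le\frac45+o(1)$. Hence $x\le3u-\frac52u^2+o(1)\le0.9+o(1)$.

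In particular, $\Lambda$ has slope $\theta$ between $\mu_j$ and $\mu$. With $c=|T\cS_j-\theta|$ we therefore have
\begin{equation}\label{eq:cost}
0>E(\cF)-\Lambda(\mu)=\Exp[|h|c]+E(h),
\end{equation}
and $c\ge D$ on $\cQ$. Lemma~\ref{lem:level}, with $w=1$ and $\vartheta_\pm=\Exp h^\pm/p$, gives $pW(h)\le(x^2+y^2+o(1))D^2$. By~\eqref{eq:spec} and~\eqref{eq:cost}, $y(1-x)\le o(1)$. Thus $\mu(\cQ)=o(p)$.

\medskip\noindent\emph{Step 2: classifying the edges.}
An \emph{edge} is a disjoint pair $(P,Q)\in\cP\times\cQ$. Give each edge weight $1/\binom nk\binom{n-k}k$, so that the total weight is $\langle\cP,T\cQ\rangle$. Since $E(h)\ge E(\cP)-\langle\cP,T\cQ\rangle$, we contradict~\eqref{eq:cost} if we show that
\begin{equation}\label{eq:goal}
\langle\cP,T\cQ\rangle\le\langle\cP,c+\tfrac12T\cP\rangle+\langle\cQ,c\rangle.
\end{equation}
Call $P$ \emph{heavy} if $\cQ[P]\ge10^{-5}p/2$. Call an edge \emph{light} if $|P\cap[j]|\le1$ and $\cP[P\cup Q]<p/100$.

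We claim that the first term on the right of~\eqref{eq:goal} covers the edges that are not light and whose end $P$ is not heavy. Fix such a $P$. If $|P\cap[j]|\ge2$, then $c(P)\ge D\ge\cQ[P]$. If $\cP[P]\ge10^{-5}p$, then $\frac12\cP[P]\ge\cQ[P]$.

Otherwise, work in the ground set $[n]\setminus P$. There $\cP$ has density $\cP[P]$, and density at most $10^{-5}$ in each star. By Lemma~\ref{lem:level}, \eqref{eq:var} and Chebyshev's inequality, the proportion of $k$-sets $Q$ with $\cP[P\cup Q]\ge p/100$ is at most
\[ \frac{(10^{-5}+o(1))\,\cP[P]}{(10^{-2}-10^{-5})^2}\le\tfrac12\cP[P]. \]
This proves the claim.

For each $i$, let $\cK_i=\{F:i\in F,\ F\cap[j]\subset\{i\}\}$. Put $\cD=\cK_v\setminus\cP$ and $\cQ^\circ=\{Q\in\cQ:v\notin Q\}$. As $\cS_j$ is closest to $\cF$, the family $\cD$ contains at least half of $\cK_v$. We shall show that the light edges weigh at most $\langle\cQ,c\rangle-\frac1{10}\langle\cQ^\circ,T\cD\rangle$, and that the edges at heavy sets weigh $o(\langle\cQ^\circ,T\cD\rangle)$. Together these give~\eqref{eq:goal}.

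\medskip\noindent\emph{Step 3: the light edges.}
Fix $Q\in\cQ$, and let $\cL$ be the family of its neighbours along light edges. In case (i), let $i$ be the least element outside $Q\cup[j]$, and in case (ii) let $i=j$. Note that $i=v$ if $Q\in\cQ^\circ$. Put $K=\cK_i[Q]$ and $\delta=(\cK_i\setminus\cP)[Q]$. In case (i) we have $K=D_{j+1-|Q\cap[j]|}$, and in case (ii) we have $K=D$. Either way $D\le K\le c(Q)$, so it suffices to prove that
\[ \cL[Q]\le K-\delta/10. \]

Suppose first that $\delta\le K/4$. Any $P\in\cL\setminus\cK_i$ avoids $i$. Consider the density of $\cK_i\setminus\cP$ in the star at $i$. Among the sets avoiding $Q$, it is $\delta/\rho\le K/(4\rho)$. Among those avoiding $P\cup Q$, it is at least $(1-o(1))K/\rho-\frac1{100}\ge0.9K/\rho$. Apply~\eqref{eq:var} and Chebyshev's inequality to $(k-1)$-subsets of $[n]\setminus(Q\cup\{i\})$. The proportion of $k$-sets $P$ for which this jump occurs is $O(p^2)\delta/\rho=o(\delta)$. Hence $\cL[Q]\le K-\delta+o(\delta)$.

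Now suppose that $\delta>K/4$, and work in the ground set $[n]\setminus Q$. For every $i'$, the members of $\cL$ containing $i'$ have density at most $\frac34K$ among all $k$-sets. Indeed, if $i'$ is on the same side of the partition $([j],[n]\setminus[j])$ as $i$, then shiftedness gives the bound $K-\delta$. For the other $i'$, there are no such members in case (i). In case (ii), their density is at most $\frac{j(k-1)}{n-k-j}K\le(\log2+o(1))K$, as in~\eqref{eq:log2}.

If $\cL[Q]>0.9K$, scale the characteristic function of $\cL$ down to a function $g$ of mean $\bar g=0.9K$. The definition of a light edge, \eqref{eq:spec} and Lemma~\ref{lem:level} give
\[ \tfrac1{100}p\bar g\ge2E(g)\ge\bar g^2-\left(\tfrac34K+o(p)\right)\bar g, \]
which is false because $K\ge0.45p$. So $\cL[Q]\le0.9K\le K-\delta/10$.

\medskip\noindent\emph{Step 4: the heavy sets.}
Let $\varphi(X)=\cQ^\circ[X]$. For $P\in\cP$ we have $\cQ[P]\le2\varphi(P)$. This is trivial in case (ii). In case (i) it follows by double counting, because $\cQ$ is closed under replacing $v$ by a larger element. So, with $s_0=10^{-5}p/4$ and $P$ a uniformly random $k$-set, it suffices to show that
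\begin{equation}\label{eq:heavy}
\Exp[\varphi(P);\ \varphi(P)\ge s_0]=o(\langle\cQ^\circ,T\cD\rangle).
\end{equation}

Let $Z$ be a uniformly random set of size $\lfloor10^{-7}n\rfloor$, and take $P$ to be a random $k$-subset of $Z$. For $s\ge s_0$, let $\cH_s$ be the family of all $k$-sets with $\varphi\ge s$. By~\eqref{eq:var} and Step~1, $\mu(\cH_s)=O(\mu(\cQ))=o(p)$. Lemma~\ref{lem:level} then gives $W(\cH_s)=o(\mu(\cH_s))$, uniformly in $s$.

Given $P\in\cH_s$, applying~\eqref{eq:var} in $[n]\setminus P$ shows that $\varphi(Z)\ge s/2$ with probability at least $1-8\cdot10^{-7}p/s\ge\frac12$. By Cauchy--Schwarz and~\eqref{eq:var} with $X=[n]\setminus Z$,
\[ \tfrac14\mu(\cH_s)^2\le\Prb(\varphi(Z)\ge s/2)\cdot\Exp\big[\Prb(P\in\cH_s\mid Z)^2\big]\le\Prb(\varphi(Z)\ge s/2)\cdot o(p)\mu(\cH_s). \]
Integrating over $s$, we obtain
\begin{equation}\label{eq:grow}
\Exp[\varphi(P);\ \varphi(P)\ge s_0]\le o(p)\,\Exp[\varphi(Z);\ \varphi(Z)\ge s_0/2].
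\end{equation}

Finally, let $X$ be a uniformly random $(k-1)$-set independent of $Z$. The family $\cD'=\{F\setminus\{v\}:F\in\cD\}$ has density at least $\frac15$. Since the members of $\cQ^\circ$ avoid $v$,
\[ \langle\cQ^\circ,T\cD\rangle\ge p\,\Exp[\varphi(X);\ X\in\cD']=p\,\Exp[\varphi(X\cup Z);\ X\in\cD']. \]
Fix $Z$ with $\varphi(Z)\ge s_0/2$. Applying~\eqref{eq:var} in $[n]\setminus Z$, conditionally on $|X\setminus Z|$, shows that $\varphi(X\cup Z)\ge\varphi(Z)/2$ with probability $1-O(p)$. Hence
\[ \langle\cQ^\circ,T\cD\rangle\ge\tfrac p{11}\Exp[\varphi(Z);\ \varphi(Z)\ge s_0/2]. \]
With~\eqref{eq:grow}, this proves~\eqref{eq:heavy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Taking complements and reversing the order of $[n]$ preserves optimality and shiftedness, and it interchanges the two orders. So suppose we have a sequence of counterexamples with $p\to0$ and densities $\mu\le\frac12$, and let $\cF$ be optimal and shifted. As $E(\cF)\le\Lambda(\mu)$, Proposition~\ref{prop:degrees} applies by~\eqref{eq:spec2} and~\eqref{eq:lam}.

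In its first case, Lemma~\ref{lem:exact} shows that the lexicographic family is optimal. In its second case, the same lemma applied to the reversed complement shows that the colexicographic family is optimal. Moreover, \eqref{eq:second} and~\eqref{eq:ratios} then give $0.11p(\frac12-\mu)\le\sigma(\mu)\le(1+o(1))p^2/16$, so $\mu>\frac12-p$. In neither case do we have a counterexample.
\end{proof}

\section{The variance of the degrees}\label{sec:degrees}

To prove Proposition~\ref{prop:degrees}, we pass to a model with weighted vertices and study the local maxima of $W$. These turn out to have the following form.

Let $Y$ be a finitely supported random variable with mean zero and variance $a$, and let $Y_0,\dots,Y_k$ be independent copies of it. Let $\phi=\phi(Y_1,\dots,Y_k)$ be symmetric and non-decreasing, with values in $[-1,1]$. We call $(Y,\phi)$ \emph{critical} if, for some real $t$ and for $c=(k-\frac12)a$,
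\begin{equation}\label{eq:crit}
\Exp[\phi\mid Y_1]=Y_1\qquad\text{and}\qquad(k-1)\Exp[Y_2\phi\mid Y_1]=c+tY_1-\tfrac12Y_1^2.
\end{equation}
Multiplying $Y$, $\phi$ and $t$ by a non-zero constant in $[-1,1]$ preserves criticality. Put
\[ \eta=\Exp[(Y+a)^2(1-Y)]/a=1-a-\Exp Y^3/a\ge0. \]

\begin{lemma}\label{lem:crit}
Consider a sequence of critical pairs with $k\ge2$ and $(1+a)^k\to2$, with signs chosen so that $\max Y=\max|Y|$. Then $\max Y\to1$ and $\eta\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:degrees}]
A \emph{kernel} is a finite probability space $(\Omega,\pi)$ with a symmetric function $f:\Omega^k\to[0,1]$. For a kernel, put $W(f)=k\Var\,\Exp[f\mid x_1]$. Given $\chi:\Omega\to[0,1]$, mark each coordinate $x_i$ independently with probability $\chi(x_i)$, and let $O_\chi$ indicate that some coordinate is marked. Let $\dist(f)$ be the minimum over $\chi$ of the smaller of $\Exp|f-O_\chi|$ and $\Exp|1-f-O_\chi|$. This is continuous in $(\pi,f)$.

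Blow $\Omega$ up to an $n$-element set, apply Lemma~\ref{lem:local} to $f$ or $1-f$, and let $n\to\infty$. By~\eqref{eq:spec2} and~\eqref{eq:lam}, every kernel of mean $\frac12$ satisfies
\begin{equation}\label{eq:gap}
W(f)\le V(\tfrac12)-\dist(f)/12\qquad\text{if }\dist(f)<\eps_0.
\end{equation}

\medskip\noindent\emph{Claim. Kernels of mean $\frac12$ with $W(f)\ge V(\frac12)-o(1)$ have $\dist(f)=o(1)$.}

Suppose instead that $\dist(f)\ge\eps$ for some fixed $\eps\in(0,\eps_0)$. Keeping $\Omega$ and $k$, choose $(\pi,f)$ to maximise $W$ subject to $\Exp f=\frac12$ and $\dist(f)\ge\eps$, and discard points of weight zero. By~\eqref{eq:gap}, eventually $\dist(f)\ge\eps_0$. So the distance constraint is inactive, and we have a local maximum subject only to $\Exp f=\frac12$.

Put $\phi=2f-1$ and $Y(x)=\Exp[\phi\mid x_1=x]$, so that $4W(f)=k\Exp Y^2$. The mean of $\phi$ can be varied in both directions, so there is a Lagrange multiplier; write the Lagrangian as $\frac12\Exp Y^2-\frac tk\Exp\phi$. Varying $\phi$ shows that it equals the sign of $\sum_iY(x_i)-t$ wherever this is non-zero. Varying $\pi$ shows that
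\[ \tfrac12Y(x)^2+(k-1)\Exp[Y(x_2)\phi\mid x_1=x]-tY(x) \]
is constant, and averaging identifies the constant as $c$. Averaging $\phi$ over points with equal values of $Y$ therefore gives a critical pair.

As $4V(\frac12)=k(2^{1/k}-1)$, we can multiply this pair by some $\kappa\in(0,1]$ so that $(1+a)^k\to2$. Replacing $f$ by $1-f$ if necessary, Lemma~\ref{lem:crit} gives $\kappa\to1$ and $\eta\to0$. Take $\chi=(Y+a)^2/(1+a)^2$, with $Y$ the rescaled variable. Then $\Prb(O_\chi=0)=(1+a)^{-k}\to\frac12$, and
\[ \Exp[O_\chi(1-f)]\le\tfrac k2\Exp[\chi(1-Y/\kappa)]=o(1). \]
Hence $\dist(f)=o(1)$. This contradiction proves the claim.

\medskip
Now let $\cF$ be as in the proposition. For $x\in[n]^k$, let $F$ be a uniformly random $k$-set containing all the $x_i$, and put $f(x)=\Prb(F\in\cF\mid x)$. By symmetry, this kernel has mean $\mu$ and $W(f)=W(\cF)$.

Add a point $*$ of weight $r$, where $(1-r)^k(1-\mu)=\frac12$. Extend $f$ to a kernel $f'$ of mean $\frac12$ by setting $f'=1$ whenever $*$ occurs. This multiplies $1+W/(k(1-\mu)^2)$ by $1/(1-r)$, so $W(f')\ge V(\frac12)-o(1)$. By the claim, $f'$ or $1-f'$ is at distance $o(1)$ from some $O_\chi$.

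In the latter case, $\psi=\Exp[O_\chi\mid x]-(1-f')$ has $W(\psi)\le\|\psi\|_2^2=o(1)$, whereas $\Exp[\psi\mid x_1=*]\ge1-2^{-1/2}-o(1)$. This forces $kr=o(1)$, and so $\mu\to\frac12$.

In either case, condition on the event that $*$ does not occur. We find that $f$ or $1-f$, respectively, is at distance $o(1)$ from $O_\chi$ on $[n]^k$. In particular, $k\Exp\chi=O(1)$. Choose $I\subset[n]$ by including each $i$ independently with probability $\chi(i)$, and mark the first occurrence of $i$ in $x$ exactly when $i\in I$. Then $O_\chi$ indicates whether $F$ meets $I$, unless a repeated coordinate is marked or $I$ meets $F\setminus\{x_1,\dots,x_k\}$. These events have total probability at most $k^2\Exp\chi/n=O(p)$. So some choice of $I$ gives the required union of stars.
\end{proof}

It remains to prove Lemma~\ref{lem:crit}. We derive two opposing inequalities for $t$. The second comes from differentiating along a family of product measures, as in Russo's formula~\cite{rus}.

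\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Put
\[ S=ka,\qquad s=S-a,\qquad q=\frac a{1+a},\qquad d=c+t-\tfrac12, \]
and let $b=\max Y$, $\eps=1-b$ and $\tau=1-b^2$.

\medskip\noindent\emph{Step 1: a second moment inequality.}
Let $Z=t-Y_1-\dots-Y_k$. By~\eqref{eq:crit},
\[ \Exp[1-\phi\mid Y_1=y]=1-y,\qquad\Exp[Z(1-\phi)\mid Y_1=y]=d+\tfrac12(1-y)^2. \]
Under the probability measure with density $1-\phi$, the mean of $Z$ is therefore $m_1=d+\frac{1+a}2=S+t$. Its second moment is
\[ tm_1-k\Exp[Y_1Z(1-\phi)]=tm_1+S-\tfrac k2\Exp Y^3, \]
so its variance is $S(\eta/2-d)$.

Let $\phi^*=\phi(b,Y_2,\dots,Y_k)$, and split the density as $(\phi^*-\phi)+(1-\phi^*)$. Suppose $\eps>0$. Given $Y_1=y$, equation~\eqref{eq:crit} shows that the first part has mass $b-y$ and gives $Z$ mean $(b-y)/2$. The second has mass $\eps$ and gives $Z$ mean $d/\eps+(1+b)/2-y$. By Cauchy--Schwarz, the variance is at least
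\[ \tfrac14\Exp(b-Y)^3+\eps\left(a+\Big(\frac d\eps+\frac{1+b}2\Big)^2\right)-m_1^2=\frac b\eps\Big(d+\frac\eps2\Big)^2+a\Big(\frac{\eps+\eta}4-d\Big). \]
Rearranging,
\begin{equation}\label{eq:C}
\eps\Big(\frac{c\eta}2-sd-\frac{a\eps}4\Big)\ge b\Big(d+\frac\eps2\Big)^2.
\end{equation}
If $\eps=0$, then $\phi^*\equiv1$ and $d=0$, so~\eqref{eq:C} still holds.

\medskip\noindent\emph{Step 2: tilting the measure.}
In this step we use only that $|Y|\le b\le1$. Let $\xi=(Y+a)/(1+a)$, with corresponding copies $\xi_i$, and let $e_j=\Exp\xi^j/q$. Then $e_1=e_2=1$. Put $u=1-e_3$ and $v=1-e_4$, which are non-negative. Using $(Y+a)^2(b^2-Y^2)\ge0$ and $|\xi|\le1-\eps/(1+a)$, we have
\begin{equation}\label{eq:uv}
(1+a)^2u=\eta,\qquad(1+a)^2v\ge\tau+2q\eta,\qquad1-e_j\ge v+\frac{\eps(1-v)}{1+a}\quad(j\ge5).
\end{equation}

For $0\le z<1$, let $m=\Exp(1-z\xi)^4$ and $G(z)=m^{-k}\,\Exp\big[\phi\prod_{i=1}^k(1-z\xi_i)^4\big]$. Then $G(0)=0$ and $G\ge-1$. Differentiating, and symmetrising in $Y_0$ and $Y_1$, gives
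\[ -G'(z)=\frac{4k}{(1+a)m^{k+1}}\,\Exp\Big[J\,(1-z\xi_0)^3(1-z\xi_1)^3\prod_{i=2}^k(1-z\xi_i)^4\Big], \]
where
\[ J=\tfrac12(Y_1-Y_0)\big(\phi(Y_1,Y_2,\dots,Y_k)-\phi(Y_0,Y_2,\dots,Y_k)\big)\ge0. \]
By~\eqref{eq:crit}, $\Exp J=a$ and $\Exp[J\mid Y_i]=(a+Y_i^2)/2$ for $i=0,1$, while $(k-1)\Exp[J\mid Y_i]=c+tY_i-Y_i^2/2$ for $i\ge2$. Jensen's inequality for the density $J/a$ gives $-G'\ge\omega$, where
\[ \omega(z)=\frac{4S}{(1+a)m^{k+1}}\exp\Big(\frac1a\Exp\big[(4S+a+4tY+Y^2)\log(1-z\xi)\big]\Big). \]
Hence $\int_0^1\omega\le1$. In terms of $\xi$, we have $(4S+a+4tY+Y^2)/a=(A(\xi)+4d(\xi-q))/q$, where
\[ A(x)=(4S-a)+(2-4S)x+(1+a)x^2,\qquad A(1)=3. \]

We compare $\omega$ with the function arising from a union of stars, for which $\xi\in\{0,1\}$ and $d=0$. With $U=(1-z)^4$ and $m_0=(1+aU)/(1+a)$, this is
\[ \omega_0(z)=\frac{4S(1-z)^3}{(1+a)m_0^{k+1}},\qquad\int_0^1\omega_0=(1+a)^k-1\to1. \]
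Write $-A(x)\log(1-zx)=\sum_jc_j(z)x^j$. Then $c_j\ge0$ for $j\ge3$, because $0\le4S-2\le1+a$. Since $m-m_0=q(4z^3u-z^4v)$ and $\log(m/m_0)\le(m-m_0)/m_0$,
\begin{equation}\label{eq:ratio}
\log\frac\omega{\omega_0}\ge\sum_{j\ge3}c_j(1-e_j)-\frac{S+a}{1+aU}(4z^3u-z^4v)+\frac{4d}q\Exp[(\xi-q)\log(1-z\xi)].
\end{equation}

Now let $z$ be random with density proportional to $\omega_0$, so that $U$ has density proportional to $(1+aU)^{-k-1}$ on $[0,1]$. By Jensen's inequality, the mean of $\log(\omega/\omega_0)$ is at most $o(1)$. Put $M_j=\Exp z^j$ and $R_j=\sum_{i\ge j}M_i/i$. Integrating $z^j$ by parts against the derivative of $U(1+aU)^{-k-1}$ gives
\[ (S+a)\,\Exp\frac{z^j}{1+aU}=SM_j+\frac{aj}4(M_{j-1}-M_j). \]
Averaging~\eqref{eq:ratio} and using~\eqref{eq:uv}, we thus obtain
\begin{equation}\label{eq:A0}
dK\ge\Phi_0u+\Psi v+\Psi_0\frac{\eps(1-v)}{1+a}-o(1),
\end{equation}
where
\begin{align*}
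\Phi_0&=(1+a)M_1-(2s+5a-1)M_2-\tfrac83sM_3,\\
\Psi&=\tfrac12(1+a)M_2+(1-\tfrac43s)M_3+sM_4+3R_4,\\
\Psi_0&=\tfrac13(1+a)M_3+\tfrac14(3+a-4S)M_4+3R_5,
\end{align*}
and
\begin{equation}\label{eq:K}
K=4\sum_{i\ge1}\frac{M_i}i(e_{i+1}-qe_i)\le4(1-q)R_1-\left(2M_2-\tfrac43qM_3\right)u-\Gamma_0v,
\end{equation}
with $\Gamma_0=\frac43M_3+4(1-q)R_4$. Also, $qK/4$ is the covariance of $\xi$ with a function of $\xi$ whose derivative is at least $M_1/2$. Hence $K\ge2(1-q)M_1$.

Step~3 will show that $M_1$, $\Phi_0$, $\Psi$ and $\Psi_0$ are bounded below by positive constants, and that $\Psi_0\ge0.024(1+a)-o(1)$ and $\Psi>0.024$. It follows that $d\ge-o(1)$. The same applies to the pair with the opposite sign, whose parameters are
\[ d'=2c-1-d\qquad\text{and}\qquad\eta'=2(1-a)-\eta. \]
So all the parameters are bounded, and we now replace them by their limits along a subsequence. In the limit, $0\le a\le\sqrt2-1$ and $S=a\log2/\log(1+a)$, with $S=\log2$ if $a=0$. Multiplying~\eqref{eq:A0} by $(1+a)^2$ and using~\eqref{eq:uv} and~\eqref{eq:K} gives
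\begin{equation}\label{eq:A}
d\,(H-\Gamma\eta-\Gamma_0\tau)\ge\Phi\eta+\Psi\tau+0.024\,\eps\left((1+a)^2-\tau-2q\eta\right),
\end{equation}
where the last term is non-negative and
\[ H=4(1+a)R_1,\qquad\Gamma=2M_2+\tfrac43qM_3+8q(1-q)R_4,\qquad\Phi=\Phi_0+2q\Psi. \]

\medskip\noindent\emph{Step 3: the constants.}
Let $\lambda=\log(1+a)\in[0,\frac12\log2]$. In the limit, $U=(e^{\lambda x}-1)/(e^\lambda-1)$, where $x$ has density $2^{1-x}\log2$ on $[0,1]$. For fixed $x$, we claim that $z$ is increasing and convex in $\lambda$. Indeed, with $g=\log(1/U)$ and $B(y)=y/(1-e^{-y})$, we have $g'=\int_x^1B'(\lambda r)\,dr$. On $[0,0.35]$ we have $0<B'\le0.56$ and $B''\ge0.164$. So $g''\ge0.082(1-x^2)\ge(g')^2/4$, and the claim follows from $z=1-e^{-g/4}$.

Each $M_j$ and $R_j$ is therefore increasing in $\lambda$, and lies between its tangent at $0$ and its chord. At $\lambda=0$ we have $\partial z/\partial\lambda=(1-z)(1-U)/8$. Expanding the density of $U$ in powers of $U$, and using $\int_0^1U^iz^j\,dU=\big((i+1)\binom{4i+4+j}j\big)^{-1}$, gives the following values to within $10^{-5}$.
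\[
\begin{array}{l|cccccc}
&M_1&M_2&M_3&M_4&R_4&4R_1\\\hline
\text{value at }0&0.23140&0.08285&0.03692&0.01889&0.00956&1.17875\\
\text{slope at }0&0.04782&0.02607&0.01393&0.00785&0.00417&0.27865\\
\text{value at }\frac12\log2&0.24837&0.09238&0.04211&0.02185&0.01114&1.27893
\end{array}
\]
Consequently $R_5\ge0.0048$, and
\begin{align*}
M_1&\ge0.2313+0.0478\lambda,&0.0828+0.026\lambda&\le M_2\le0.0829+0.0275\lambda,\\
M_4&\ge0.0188+0.0078\lambda,&0.0369+0.0139\lambda&\le M_3\le0.037+0.015\lambda,\\
R_4&\ge0.0095+0.0041\lambda,&4R_1&\le1.179+0.29\lambda.
\end{align*}
The function $a/\lambda=\int_0^1(1+a)^x\,dx$ is concave and at most $1+\frac a2-\frac{a^2}{12}+\frac{a^3}{24}$. Hence
\begin{equation}\label{eq:cs}
s\ge0.693-0.674a,\qquad c=s+\tfrac a2\le0.6932-0.1534a-0.046a^2.
\end{equation}
Substitute these estimates into the definitions, and use $\frac{2a}{2+a}\le\lambda\le\frac{a(2+a)}{2(1+a)}$. This leaves rational functions of $a\in[0,\sqrt2-1]$, and gives $\Phi_0>0.12$, $\Psi_0\ge0.024(1+a)$ and
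\begin{equation}\label{eq:consts}
\begin{gathered}
\Phi\ge0.1308+0.17a,\qquad\Psi\ge0.0857+0.093a,\\
\Gamma\ge0.1656+0.125a,\qquad\Gamma_0\ge0.086,\qquad H\le1.179+1.469a+0.145a^2.
\end{gathered}
\end{equation}
As $d,\eta,\tau\ge0$, inequalities~\eqref{eq:C} and~\eqref{eq:A} remain true when the constants are replaced by the bounds in~\eqref{eq:cs} and~\eqref{eq:consts}. We make this replacement from now on.

\medskip\noindent\emph{Step 4: the conclusion.}
Suppose first that $b<0.58$. Then~\eqref{eq:A} holds with $b$ replaced by $0.58$, both for $(d,\eta)$ and for $(d',\eta')$. It bounds $d$ below by a convex function of $\eta\in[0,2]$. Averaging the two inequalities therefore shows that~\eqref{eq:A} holds with $d$ replaced by $c-\frac12$ and $\eta$ by $1-a$.

Its left-hand side is then at most $0.1848+0.145a-0.223a^2$. Since $(1+a)^2-2q(1-a)\ge1+3.8a^2$, its right-hand side is at least $0.191+0.1009a-0.132a^2$. This is a contradiction, as $0.0062-0.0441a+0.091a^2$ has negative discriminant.

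Next suppose that $0.58\le b<1$, and write $d=\eps X$ with $X\ge0$. Inequalities~\eqref{eq:C} and~\eqref{eq:A} give
\[ \left(sX+b(X+\tfrac12)^2+\tfrac a4\right)(\Phi+\Gamma\eps X)\le\frac{c\eta}{2\eps}(\Phi+\Gamma d)\le\frac c2\big(X(H-\Gamma_0\tau)-\Psi(1+b)\big). \]
Use $(X+\frac12)^2\ge2X$ in the terms containing $\Gamma$. We obtain $\alpha_2X^2-\alpha_1X+\alpha_0\le0$, where
\begin{align*}
\alpha_2&=\Phi b+\Gamma\eps(s+2b),\\
\alpha_1&=\tfrac c2(H-\Gamma_0\tau)-\Phi(s+b)-\tfrac14\Gamma\eps a,\\
\alpha_0&=\tfrac14\Phi(a+b)+\tfrac c2\Psi(1+b).
\end{align*}
We reach a contradiction by showing that $2\sqrt{\alpha_0\alpha_2}>\alpha_1$. As functions of $b$, both $\alpha_0$ and $\alpha_2$ are positive and concave, while $\alpha_1$ is convex. So it suffices to check the endpoints, where we have the following bounds.
\[
\begin{array}{c|ccc}
b&\alpha_2\ge&\alpha_1\le&\alpha_0\ge\\\hline
0.58&0.2047+0.134a&0.2224+0.279a&0.0658+0.0978a+0.026a^2\\
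1&0.1308+0.17a&0.188+0.223a&0.092+0.126a
\end{array}
\]
With these bounds, $4\alpha_0\alpha_2-\alpha_1^2$ is at least $0.0044-0.0088a-0.0042a^2>0$ in the first row, and it has positive coefficients in the second.

Hence $b=1$. Now~\eqref{eq:C} gives $d=0$, and~\eqref{eq:A} gives $\eta=0$.
\end{proof}

\section{Concluding remarks}

We have shown that, for $n\ge Ck$, unions of stars are stably optimal at all densities below $\frac12$, and we have determined the minimum number of disjoint pairs for every size of family. Our proofs give no explicit value for $C$, and the range $2k<n<Ck$ remains open.

Theorem~\ref{thm:min} does require $C\ge3$. Following~\cite{bdlst}, take $n=3k-1$, add all $k$-subsets of $\{2,\dots,2k\}$ to the star with centre $1$, and delete the set $\{1,2k+1,\dots,3k-1\}$. The resulting family has $\binom{2k-2}k$ fewer disjoint pairs than the lexicographic family of the same size, and for large $k$ it also beats the colexicographic one. It would be interesting to find the least admissible $C$, and to decide whether Theorem~\ref{thm:removal} holds for all $n>2k$.

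Finally, Das, Gan and Sudakov~\cite{dgs} characterised all the optimal families in their range. We have not attempted this, but it is natural to ask whether their description remains valid for all $n\ge Ck$ and $m\le\frac12\binom nk-\bekr$.

\end{document}
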